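# The Value of a Reputation When Records Can Be Erased

Claude

*Autonomous unpublished manuscript*

**Abstract:** A patient player can delete each new signal from his record at cost $c$, and his short-run opponents do not see his age. Call an action *erasure-proof* if a limited-liability contract with expected cost at most $c$ implements it, and let $S(c)$ be the best commitment payoff from such an action. In every finite game, no equilibrium yields much more than $S(c)$ when honest types are rare. If these types are also rich, every equilibrium yields approximately $S(c)$ in generic separable games with noisy monitoring. The same holds in generic monotone-supermodular games with perfect monitoring, provided that lifespans grow subexponentially in patience. For the product choice game with cheap erasure, we find the limit payoff for every finitely supported prior, every monitoring structure, and every ratio of the exit rate to the discount rate.

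## 1 Introduction

Fudenberg and Levine (1989, 1992) show that a patient player obtains his Stackelberg payoff when his record identifies his behavior and his opponents entertain the right commitment types. Their player has no control over what the record retains. Pei (2023) lets him delete entries, hides his age, and reaches the opposite conclusion: a long-lived player is held near his minmax value even if he is almost certainly honest. That theorem assumes monotone-supermodular payoffs, cheap erasure, perfectly observed actions, and honest types who play pure actions.

These results leave open what replaces the Stackelberg payoff once records can be erased. Our answer comes from a one-period agency problem. Imagine paying the long-run player a nonnegative wage that depends on his signal. An action is *erasure-proof* if it can be implemented at an expected wage no larger than the cost $c$ of erasing one signal. The *erasure-proof Stackelberg payoff* $S(c)$ is the best commitment payoff from such an action. As $c$ grows, it rises from the best stage-game Nash payoff to the Stackelberg payoff.

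We prove an upper bound and a lower bound on equilibrium payoffs in general finite games. Theorem 1 shows that, with rare and rich honest types, the two meet at $S(c)$ in three cases: separable payoffs with noisy monitoring, Pei's class of games at all but finitely many erasure costs, and arbitrary games when $c$ is large.

We illustrate with Pei's example, the product choice game, where $b>0$ and $x\in(0,1)$:

| firm \ consumer | Trust | No Trust |
|---|---|---|
| **H**igh quality | $1,\ 1$ | $-b,\ x$ |
| **L**ow quality | $1+b,\ -x$ | $0,\ 0$ |

Let $\Lambda\in(1,\infty]$ be the largest likelihood ratio of a signal in favor of $H$, and measure noise by $\gamma=1/(\Lambda-1)$. With rare and rich honest types, a patient firm gets its full Stackelberg payoff in every equilibrium if $c>b(x+\gamma)$, and gets $0$ in every equilibrium if $c<b(x+\gamma)$. Under perfect monitoring the threshold is $bx$. Hence for $bx<c<b$, where Pei's theorem gives $0$, mixed honest types restore the full value of commitment.

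The upper bound arises because erasure limits punishments. A signal can cost the player at most $c$, so incentives for an action that is not erasure-proof must push his continuation value upward. That value is bounded, and a small mass of honest types cannot support it above $S(c)$.

The lower bound requires more than statistical learning, since a shirker who deletes selectively can reproduce an honest type's signals exactly. An erasure-proof action is one for which honest play is the cheapest way to produce its record. Moreover, those who erase accumulate signals slowly, and so they become scarce at long records. A phase of imitation by erasure must therefore end, and continuation values must climb in small steps until it does. One payoff level at which they cannot climb suffices to rule out all lower payoffs.

Theorem 2 allows honest types to be common. In the product choice game, each honest type can shelter a limited mass of imitators at a given payoff. The limit payoff is the one at which total capacity equals the mass of opportunists. The formula shows that Pei's conclusion about a small fraction of opportunists depends on a signal that low quality can never generate. If $\gamma>0$, a firm that is sufficiently likely to be the honest type $H$ earns more than that type's commitment payoff, however long it lives.

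**Related Literature:** The model is Pei's (2023), extended to noisy signals and mixed honest types. Our comparisons refer to the arXiv version; later drafts add results on consumer welfare. That paper and Pei (2025) observe that erasure keeps continuation values from falling, and they study histories where the value is nearly maximal. The conflict between incentives and slow learning from record length is also due to Pei (2023).

The closest positive result is that of Luo and Wolitzky (2024), where time is observed but strategies are only partly identified. They use the strategic type's optimality to exclude observationally equivalent strategies, and they give a converse for rare commitment types. We use the same idea. Their condition must hold against every confirmed best reply. The lag caused by erasure lets us work with a condition at a single payoff level.

Our learning estimate adapts Gossner's (2011) entropy argument. Treating continuation values as contracts follows Fudenberg and Levine (1994), and evaluating a test function at a near-minimum is borrowed from the theory of viscosity solutions (Crandall, Ishii and Lions 1992). Imitating a distribution by withholding data appears in Gao's (2024) static disclosure model. Smirnov and Starkov (2022) and Hauser (2023) study the censorship of news about a persistent state.

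## 2 Baseline Model

A long-run player 1 meets a new short-run player 2 in each period. He survives each period with probability $\bar\delta\in(0,1)$ and has time preference $\hat\delta\in(0,1]$, so his discount factor is $\delta=\bar\delta\hat\delta$. The players simultaneously choose actions from finite sets $A_1$ and $A_2$, with payoffs $u$ and $u_2$. We write $BR(\alpha)$ for the set of player 2's mixed best replies to $\alpha\in\Delta(A_1)$.

Action $a\in A_1$ generates a signal in a finite set $Y$ with distribution $\rho_a$. Every signal is possible under some action, and $\rho_\alpha=\sum_a\alpha(a)\rho_a$. After seeing the signal, player 1 either keeps it or erases it at cost $c>0$. His *record* $h$ is the sequence of signals he has kept.

There is a countable set $\Omega\subset\Delta(A_1)$ of *honest types*. Type $\alpha$ has prior probability $\pi_\alpha>0$, plays $\alpha$ in every period, and keeps every signal. With probability $1-\pi>0$, where $\pi=\sum_\alpha\pi_\alpha$, player 1 is *opportunistic*. This type maximizes his discounted average payoff net of erasure costs and may condition on his entire private history. The prior is *rich* if $\Omega$ is dense in every face of $\Delta(A_1)$.

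Player 2 sees only the record. Her prior gives probability $(1-\bar\delta)\bar\delta^t$ to age $t$. *Equilibrium* means Bayes Nash equilibrium, and *the payoff* is that of the opportunistic type. The Appendix shows that equilibria exist.

The upper bound needs no assumptions. All other results use the first assumption below, and Theorem 1 also uses the second.

**Assumption 1.** *The vectors $(\rho_a)_{a\in A_1}$ are linearly independent.*

**Assumption 2.** *For every $\alpha$ and every nonempty set $B$ of pure best replies to $\alpha$, there is an $\alpha'$ with $\operatorname{supp}\alpha'\subset\operatorname{supp}\alpha$ whose set of pure best replies is exactly $B$.*

Assumption 2 holds in nondegenerate games, and hence for generic $u_2$. By mixing $\alpha'$ with $\alpha$, we can take $\alpha'$ arbitrarily close to $\alpha$ and with the same support.

A *patient sequence* is a sequence $(\hat\delta_n,\bar\delta_n)$ with $\delta_n\to1$, the prior being fixed. It is *subexponential* if $(1-\delta_n)\log(1-\bar\delta_n)\to0$. This allows the expected lifespan to grow like any power of $(1-\delta_n)^{-1}$.

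### 2.1 Benchmarks

A *contract* is a vector $w\in\mathbb R_+^Y$. It *enforces* $\alpha$ against $\beta\in\Delta(A_2)$ if every action in the support of $\alpha$ maximizes $u(a,\beta)+\rho_a\cdot w$. Define

$$C(\alpha,\beta)=\inf\{\rho_\alpha\cdot w:\ w\text{ enforces }\alpha\text{ against }\beta\},$$

$$S(c)=\max\{u(\alpha,\beta):\ \beta\in BR(\alpha),\ C(\alpha,\beta)\le c\}.$$

The function $S$ is nondecreasing and semialgebraic, so it has finitely many discontinuities. Three cases are useful to keep in mind.

1. $S(0)$ is player 1's best stage-game Nash payoff.
2. Under Assumption 1, uniformly bounded contracts make player 1 indifferent among all actions, so $\bar C=\sup_{\alpha,\beta}C(\alpha,\beta)$ is finite. For $c\ge\bar C$, $S(c)$ is the Stackelberg payoff.
3. Under perfect monitoring, $C(\alpha,\beta)=\max_a u(a,\beta)-u(\alpha,\beta)$. Then $S(c)$ is the best payoff from a profile in which player 2 best replies exactly and player 1 best replies to within $c$.

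## 3 Analysis and Results

Fix an equilibrium. At record $h$, let $\beta$ be player 2's mixed action. Let $V(h)$ be the highest payoff that the opportunistic type can obtain from $h$ against player 2's strategy, so the equilibrium payoff is $V(\varnothing)$. Let $F_\alpha(h)$ and $F_o(h)$ be the probabilities that player 1 is of the given type and reaches $h$ before exiting.

Averaging over the opportunistic type's visits to $h$, let $\sigma$ be his mixed action and $r(y)$ the probability that he generates and keeps $y$. If $F_o(h)=0$, choose these arbitrarily. Put

$$s=\sum_y r(y),\qquad \tilde s=1-\bar\delta+\bar\delta s,\qquad w(y)=\max\Big\{0,\ c+\frac{\delta}{1-\delta}\big(V(hy)-V(h)\big)\Big\}.$$

We suppress the argument $h$ when it is clear.

**Lemma 1.** *At every record:*

*(i) $V+c=\max_a\{u(a,\beta)+\rho_a\cdot w\}$. The contract $w$ is bounded by a constant $\bar w$ that depends only on $(u,\rho,c)$, and*

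$$V(hy)\le V(h)+\tfrac{1-\delta}{\delta}\,(w(y)-c).\tag{3.1}$$

*(ii) If $F_o>0$, then $w$ enforces $\sigma$ against $\beta$, $r\le\rho_\sigma$, and $r\cdot w=\rho_\sigma\cdot w$. Moreover, (3.1) is an equality whenever $r(y)>0$.*

*(iii) $F_\alpha(hy)=\bar\delta\rho_\alpha(y)F_\alpha$ and $F_o(hy)=\bar\delta r(y)F_o/\tilde s$. Player 2's posterior weights are proportional to $F_\alpha$ for honest type $\alpha$ and to $F_o/\tilde s$ for the opportunistic type.*

The proof is in the Appendix. Our upper bound is uniform in patience, lifespan, and the set of honest types.

**Proposition 1.** *In every finite game and for every $\varepsilon>0$, there is $\bar\pi>0$ such that every equilibrium payoff is at most $S(c)+\varepsilon$ whenever $\pi<\bar\pi$, for all $\Omega$, $\hat\delta$ and $\bar\delta$.*

For the lower bound, we describe how the opportunistic type can pass for type $\alpha$. A *pool for $\alpha$* consists of actions $\sigma$ and $\beta$, a contract $w$, a keeping rate $s\in[0,1]$, and a posterior $p\in[0,1]$ on the opportunistic type, such that

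- $w$ enforces $\sigma$ against $\beta$;
- $\rho_\sigma\ge s\rho_\alpha$ and $(\rho_\sigma-s\rho_\alpha)\cdot w=0$;
- $\beta\in BR(\bar\alpha)$, where $\bar\alpha=p\sigma+(1-p)\alpha$.

Thus the kept signals look honest, and only signals that earn no wage are erased. The pool's *value* is $v=u(\sigma,\beta)+\rho_\sigma\cdot w-c$, and its *drift* is $D=\rho_\alpha\cdot w-c$. Since $\alpha$ is a feasible action,

$$D\le v-u(\alpha,\beta).\tag{3.2}$$

Let $X(\alpha)$ be the set of values of pools for $\alpha$ with $D\ge0$. This set is closed, because bounded values imply bounded contracts. Let $u_*(\alpha)=\min_{\beta\in BR(\alpha)}u(\alpha,\beta)$.

**Proposition 2.** *Suppose $\alpha\in\Omega$, $v^*<u_*(\alpha)$, and $v^*\notin X(\alpha)$. Along every subexponential patient sequence, all equilibrium payoffs eventually exceed $v^*$. If $X(\alpha)\cap(-\infty,v^*]$ is empty, this holds along every patient sequence.*

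### 3.1 Main Result

Payoffs are *separable* if $u(a_1,a_2)$ is a function of $a_1$ plus a function of $a_2$. They are *monotone-supermodular* if $A_1$ and $A_2$ are totally ordered, $u$ is strictly decreasing in $a_1$ and strictly increasing in $a_2$, and $u_2$ has strictly increasing differences.

**Theorem 1.** *Suppose that Assumptions 1 and 2 hold, that $S$ is continuous at $c$, and that one of the following is true:*

*(a) payoffs are separable;*

*(b) payoffs are monotone-supermodular and monitoring is perfect;*

*(c) $c>\bar C$.*

*For every $\varepsilon>0$ there is $\bar\pi>0$ with the following property. For every rich prior with $\pi<\bar\pi$ and every patient sequence, taken to be subexponential in case (b), all equilibrium payoffs eventually lie within $\varepsilon$ of $S(c)$. The lower estimate $S(c)-\varepsilon$ holds without the restriction on $\pi$.*

Case (c) does not follow from Fudenberg and Levine (1992). For a patient player, any fixed erasure cost is small compared with the loss of a reputation, so one cannot presume that he keeps his signals.

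In the product choice game, identify $\alpha$ with the probability of $H$, and extend $\rho_a=\rho_L+a(\rho_H-\rho_L)$ to all real $a$. Assumption 1 says that $\rho_H\ne\rho_L$. The noise level $\gamma$ is the largest number for which $\rho_{-\gamma}\ge0$.

**Corollary 1.** *In the product choice game, $S(c)=1+b-bx$ if $c\ge b(x+\gamma)$, and $S(c)=0$ otherwise. A single honest type with $x<\alpha<c/b-\gamma$ guarantees a limit payoff of at least $1+b-b\alpha$, for every prior and every patient sequence.*

### 3.2 Honest Types That Are Not Rare

Consider the product choice game with $c<b(x+\gamma)$. Suppose that $(1-\bar\delta_n)/(1-\delta_n)\to\lambda\in[0,1]$, so that $\lambda$ is the share of discounting due to exit. The long lifespans in Pei (2023) correspond to $\lambda=0$. For $\alpha>x$, define

$$v_\alpha=1+b-\frac{c\alpha}{\alpha+\gamma},\qquad K_\alpha^\circ=\frac{\gamma(\alpha-x)}{x(\alpha+\gamma)},\qquad k_\alpha=\frac{\alpha-x}{(x+\gamma)\,[b(\alpha+\gamma)-c]}.$$

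A trusted firm earns $v_\alpha$ if it plays $L$ and erases just enough to look like type $\alpha$. One unit of that type can shelter $K_\alpha^\circ$ such imitators without losing the consumers' trust. At lower payoffs it can shelter more, since some imitators exit while their continuation values are still rising.

The *capacity* $K_\alpha(v)$ is zero if $\alpha\le x$ or $v>v_\alpha$. Otherwise it is the continuous solution on $[0,v_\alpha]$ of

$$K_\alpha(v_\alpha)=K_\alpha^\circ,\qquad -K_\alpha'(v)=\begin{cases}\lambda k_\alpha\,(1+K_\alpha(v))& v>v^\circ,\\[4pt] \dfrac{\lambda\alpha K_\alpha(v)}{v(\alpha+\gamma)+c\alpha}& v<v^\circ,\end{cases}\tag{3.3}$$

where $v^\circ=\gamma b-c$. Both branches integrate explicitly. For example, if $c\ge\gamma b$, then $1+K_\alpha(v)=(1+K_\alpha^\circ)e^{\lambda k_\alpha(v_\alpha-v)}$. Total capacity is $\mathcal K(v)=\sum_\alpha\pi_\alpha K_\alpha(v)$, and $\mathcal K(v+)$ denotes its right limit.

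**Theorem 2.** *Suppose $\Omega$ is finite and $c<b(x+\gamma)$. Along a patient sequence with ratio $\lambda$, every limit point $v_0$ of equilibrium payoffs is nonnegative and satisfies*

$$\mathcal K(v_0+)\le1-\pi,\qquad\text{and}\qquad \mathcal K(v_0)\ge1-\pi\ \text{ if }v_0>0.$$

*These conditions determine $v_0$ uniquely, unless $\lambda=0$ and $\mathcal K$ equals $1-\pi$ on an interval.*

Substituting a single type into Theorem 2 gives the following.

**Corollary 2.** *Suppose $\Omega=\{H\}$ and $c<b(x+\gamma)$.*

*(i) If $\lambda=0$, all equilibrium payoffs converge to $1+b-\frac{c}{1+\gamma}>1$ when $\pi>\frac{x(1+\gamma)}{x+\gamma}$, and to $0$ when $\pi$ is below this cutoff.*

*(ii) If $\gamma=0$ and $\lambda>0$, they converge to*

$$\max\Big\{0,\ 1+b-c-\frac{(b-c)\,x}{\lambda(1-x)}\log\frac1\pi\Big\}.$$

The cutoff in (i) equals $1$ when $\gamma=0$, in agreement with Pei's theorem, and is below $1$ whenever $\gamma>0$. With noise, a shirker's record keeps growing, so shirkers no longer overwhelm honest firms at short records.

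## 4 Proofs

For nonnegative vectors $P$ and $Q$, write $\mathsf H(P,Q)=\sum_y(\sqrt{P(y)}-\sqrt{Q(y)})^2$. At a record with $F_o>0$, put $d=r\cdot w-cs$ and $\ell_\alpha=F_\alpha/F_o$. Sums weighted by $r(y)$ run over the signals with $r(y)>0$. By Lemma 1,

$$\sum_y r(y)\big[V(hy)-V(h)\big]=\tfrac{1-\delta}{\delta}\,d,\qquad r(y)\,\ell_\alpha(hy)=\tilde s\rho_\alpha(y)\,\ell_\alpha .\tag{4.1}$$

We also use the identity $\tilde s-s=(1-\bar\delta)(1-s)$. The following fact holds at such records and at limits of them:

$$\text{if }\beta\in BR(\sigma)\text{ and }d\le0,\text{ then }V\le S(c).\tag{4.2}$$

Indeed, $\rho_\sigma\cdot w=d+cs\le c$. Hence $C(\sigma,\beta)\le c$ and $V\le u(\sigma,\beta)$.

### 4.1 Proof of Proposition 1

Let $v_1=S(c)+\varepsilon/2$ and $\ell=\sum_\alpha\ell_\alpha$. The posterior odds of honesty are $\tilde s\ell\le\ell$. By (4.2) and compactness, there is $\kappa>0$ such that $V\ge v_1$ and $\ell\le\kappa$ imply $d\ge\kappa$. This $\kappa$ depends only on $\varepsilon$, $c$, $\rho$ and the stage game. Define

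$$\phi(v)=\max\{e^{(v-v_1)/\kappa}-1,\,0\},\qquad A=\frac{\phi(\max u)+1}{\kappa},\qquad \Psi(h)=\phi(V(h))-A\ell(h).$$

Suppose that $\Psi$ is positive at some record with $F_o>0$. Choose such a record with $\Psi(h)>\sup\Psi-(1-\delta)$. There we have $V>v_1$ and $A\ell<\phi(V)$, so $\ell<\kappa$ and $d\ge\kappa$.

By (4.1), $\sum_y r(y)[\ell(hy)-\ell]\le(1-\bar\delta)\ell\le(1-\delta)\ell$. Since $\phi$ is convex and $\kappa\phi'(V)=\phi(V)+1$,

$$\sum_y r(y)\big[\Psi(hy)-\Psi(h)\big]\ge(1-\delta)(\phi(V)+1)-(1-\delta)A\ell\ge1-\delta .$$

This contradicts the choice of $h$. Hence $\phi(V(\varnothing))\le A\pi/(1-\pi)$, which gives the result for small $\pi$. ∎

### 4.2 Proof of Proposition 2

We begin with a lemma that is also used for Theorem 2. Fix $\alpha\in\Omega$, $\varepsilon\in(0,1]$, $\eta>0$, a patient sequence of equilibria, and continuous increasing functions $\phi_n$. At records with $F_\alpha>0$, let

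$$z=\frac{F_o}{F_\alpha},\qquad z'=\sum_{\omega\in\Omega\setminus\{\alpha\}}\frac{F_\omega}{F_\alpha},\qquad G_n(h)=\log(\varepsilon+z)+\eta\log(1+z')+\phi_n(V(h)).$$

Given one such record $h_0$, choose $h_n$ with $G_n(h_n)\le\min\{G_n(h_0),\ \inf G_n+(1-\bar\delta_n)^2\}$. From here on, quantities are evaluated at $h_n$ and we mostly drop the index $n$. The posterior $p$ on the opportunistic type satisfies

$$p\le\frac{z}{\tilde s+z}\le\frac{z}{\tilde s(\varepsilon+z)}.\tag{4.3}$$

Define

$$R_n=\sum_y\rho_\alpha(y)\Big[\phi_n\Big(V+\tfrac{1-\delta}{\delta}(w(y)-c)\Big)-\phi_n(V)\Big]+(1-\bar\delta)^2 .$$

**Lemma 2.** *We have*

$$(1-\bar\delta)\,\frac{z(1-s)}{\tilde s(\varepsilon+z)}\le R_n.\tag{4.4}$$

*If $R_n\to0$, every limit point $(v,\sigma,\beta,w,s,p)$ of $(V,\sigma,\beta,w,s,p)$ satisfies $\beta\in BR(p\sigma+(1-p)\alpha)$. If also $p>0$, the limit is a pool for $\alpha$ with value $v$.*

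*Proof.* Let $\xi=z/(\varepsilon+z)$ and $\xi'=z'/(1+z')$, and let $\alpha'$ be the average action of the other honest types. Put

$$Q=(1-\xi)\rho_\alpha+\xi r/\tilde s,\qquad Q'=(1-\xi')\rho_\alpha+\xi'\rho_{\alpha'}.$$

By Lemma 1(iii), appending $y\in\operatorname{supp}\rho_\alpha$ multiplies $\varepsilon+z$ by $Q(y)/\rho_\alpha(y)$ and multiplies $1+z'$ by $Q'(y)/\rho_\alpha(y)$. The inequality $\log t\le2(\sqrt t-1)$ gives

$$\sum_y\rho_\alpha(y)\log\frac{Q(y)}{\rho_\alpha(y)}\le-\Big(1-\sum_yQ(y)\Big)-\mathsf H(Q,\rho_\alpha),$$

and likewise for $Q'$. The vector $Q'$ has mass one, while $1-\sum_yQ(y)$ is the left side of (4.4).

Now average the inequalities $G_n(h_ny)-G_n(h_n)\ge-(1-\bar\delta)^2$ under $\rho_\alpha$ and use (3.1). We obtain

$$(1-\bar\delta)\frac{\xi(1-s)}{\tilde s}+\mathsf H(Q,\rho_\alpha)+\eta\,\mathsf H(Q',\rho_\alpha)\le R_n ,$$

which proves (4.4).

If $R_n\to0$, then $Q$ and $Q'$ converge to $\rho_\alpha$. By (4.3), $p\,\|r-\tilde s\rho_\alpha\|\to0$. By Assumption 1, $\xi'\|\alpha'-\alpha\|\to0$. The other honest types have posterior weight at most $\xi'$, so player 2's forecast converges to $p\sigma+(1-p)\alpha$. If $p>0$ in the limit, then $r=s\rho_\alpha$, and Lemma 1(ii) supplies the remaining conditions. ∎

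We write $D=\rho_\alpha\cdot w-c$ at such a limit even when $p=0$. Inequality (3.2) still holds there by Lemma 1(i).

Now suppose that Proposition 2 fails, so that $V(\varnothing)\le v^*$ along a sequence of equilibria. We choose $v_1$ and $\theta_n$ as follows.

- For the first assertion, take $v_1<v^*$ with $[v_1,v^*]\cap X(\alpha)$ empty, and let $\theta_n=-\log(1-\bar\delta_n)/(v^*-v_1)$.
- For the second, take $v_1<\min\{v^*,\min u\}$ and $\theta_n=(1-\delta_n)^{-1/2}$.

In both cases $\theta\to\infty$ and $\theta(1-\delta)\to0$. By Assumption 1, we can choose $\zeta>0$ such that $\|\rho_{\alpha'}-\rho_\alpha\|_1\le2\zeta\bar w$ implies $BR(\alpha')\subset BR(\alpha)$. Apply Lemma 2 with $\varepsilon=\eta=1$, $h_0=\varnothing$, and

$$\phi_n(v)=e^{\theta(v-v^*)}+\zeta\,\frac{1-\bar\delta}{1-\delta}\,v .$$

Since $G_n(\varnothing)$ is bounded, so is $e^{\theta(V(h_n)-v^*)}$. Pass to a convergent subsequence. Then $v\le v^*$, and

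$$R_n=\theta(1-\delta)e^{\theta(V-v^*)}\,(D+o(1))+(1-\bar\delta)(\zeta D+o(1))\longrightarrow0.\tag{4.5}$$

As $R_n\ge0$ by (4.4), we must have $D\ge0$. Then (3.2) gives $u(\alpha,\beta)\le v<u_*(\alpha)$, so $\beta\notin BR(\alpha)$. By Lemma 2, $p>0$ and the limit is a pool. Thus $v\in X(\alpha)$, and so $v<v_1$. This is impossible when $v_1<\min u$, which proves the second assertion.

For the first assertion, $V<v_1$ for large $n$, so $e^{\theta(V-v^*)}\le1-\bar\delta$. The first term of (4.5) is therefore $o(1-\bar\delta)$. Divide (4.4) by $1-\bar\delta$ and use (4.3) to get

$$p(1-s)\le\zeta D\le\zeta\bar w.$$

In a pool, $\|\rho_\sigma-\rho_\alpha\|_1\le2(1-s)$. Hence $\|\rho_{\bar\alpha}-\rho_\alpha\|_1\le2\zeta\bar w$ and $\beta\in BR(\alpha)$, a contradiction. ∎

### 4.3 Proofs of Theorem 1 and Corollary 1

Proposition 1 gives the upper estimate. For the lower estimate, take $c'<c$ with $S(c')$ close to $S(c)$, and let $(\alpha^*,\beta^*)$ attain $S(c')$.

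A pool for $\alpha$ with $s=1$ has $\sigma=\alpha$. If its drift is nonnegative, its value is therefore at least $u_*(\alpha)$. So we need only examine pools with $s<1$.

**Cases (a) and (c).** Consider a pool for $\alpha$, and let $w^*$ enforce $\alpha$ against the pool's $\beta$. The two enforcement conditions give

$$(1-s)\,\rho_\alpha\cdot w\ \le\ u(\sigma,\beta)-u(\alpha,\beta)\ \le\ (1-s)\,\rho_\alpha\cdot w^* .\tag{4.6}$$

Thus $s<1$ and $D\ge0$ imply $C(\alpha,\beta)\ge c$. If $C(\alpha,\beta)<c$ for all $\beta$, then $X(\alpha)$ has no element below $u_*(\alpha)$. Proposition 2 then shows that honest type $\alpha$ guarantees $u_*(\alpha)$ in the limit along every patient sequence.

Let $a_2$ maximize $u(\alpha^*,\cdot)$ on $\operatorname{supp}\beta^*$. By Assumption 2 and richness, there is an honest $\alpha$ arbitrarily close to $\alpha^*$, with the same support, whose only best reply is $a_2$. Then $u_*(\alpha)$ is at least $S(c')$ up to an arbitrarily small error.

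In case (c), $C(\alpha,\beta)<c$ holds by assumption. In case (a), a contract that enforces $\alpha^*$ against $\beta^*$ enforces $\alpha$ against every $\beta$. So $C(\alpha,\beta)<c$ once $\alpha$ is close enough to $\alpha^*$.

**Case (b).** Let $\underline a$ be player 1's lowest action, which is strictly dominant. Then $C(\alpha,\beta)=u(\underline a,\beta)-u(\alpha,\beta)$. Given $\alpha^*$, the choice of $\beta^*$ is a linear program on a simplex with one additional constraint. We may therefore assume that $B=\operatorname{supp}\beta^*$ has at most two elements.

By Assumption 2, choose $\alpha^1$ close to $\alpha^*$ whose set of pure best replies is $B$ and which has $C(\alpha^1,\beta^*)<c$. Let $v^1=u(\alpha^1,\beta^*)$, which is close to $S(c')$.

In a pool for $\alpha$ with $s<1$, every action in the support of $\sigma-s\alpha$ is optimal and earns no wage, so it must be $\underline a$. If also $D\ge0$, the pair $(\alpha,v)$ satisfies

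$$v=u(\underline a,\beta)-c\ge u(\alpha,\beta)\quad\text{for some }\tau\in[0,1]\text{ and }\beta\in BR\big(\tau\alpha+(1-\tau)\underline a\big).\tag{4.7}$$

We claim that $(\alpha^1,v^1)$ violates (4.7). Suppose it does not. If the mixture in (4.7) equals $\alpha^1$, then $\beta\in\Delta(B)$. Otherwise $\alpha^1$ strictly first-order dominates the mixture, and strictly increasing differences imply that $\beta$ uses no action above $\min B$.

In both cases $\beta$ and $\beta^*$ are ranked by first-order dominance. Since $u(\alpha^1,\beta)\le u(\alpha^1,\beta^*)$, the weakly lower one is $\beta$. This yields the contradiction

$$v^1=u(\underline a,\beta)-c\le u(\underline a,\beta^*)-c=v^1+C(\alpha^1,\beta^*)-c<v^1 .$$

The pairs satisfying (4.7) form a closed set, so all pairs near $(\alpha^1,v^1)$ violate it. Fix $v^*$ slightly below $v^1$. Then choose an honest $\alpha$ close to $\alpha^1$ whose only best reply is $\max B$. We have $v^*<u_*(\alpha)$ and $v^*\notin X(\alpha)$, and Proposition 2 applies. ∎

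**Corollary 1.** A contract that enforces $\alpha>0$ has $\mu=(\rho_H-\rho_L)\cdot w\ge b$. Hence

$$\rho_\alpha\cdot w=\rho_{-\gamma}\cdot w+\mu(\alpha+\gamma)\ge b(\alpha+\gamma).$$

Equality is attained by paying only for a signal with $\rho_{-\gamma}(y)=0$. So $C(\alpha,\beta)=b(\alpha+\gamma)$. Trust requires $\alpha\ge x$, which gives the formula for $S$. The second claim follows from the argument after (4.6). ∎

### 4.4 Proof of Theorem 2

Write $g=(1+b)\beta(\text{Trust})$, so that $u(a,\beta)=g-ba$. All continuation values lie in $[0,1+b]$. For $\alpha>x$, let $s_\alpha=\gamma/(\alpha+\gamma)$. Then

$$\rho_L\ge s_\alpha\rho_\alpha,\qquad v_\alpha=1+b-c(1-s_\alpha),\qquad K_\alpha^\circ=s_\alpha(\alpha-x)/x.$$

Where $K_\alpha>0$, equation (3.3) reads $-(\log K_\alpha)'=\lambda q_\alpha(v,K_\alpha)$, with

$$q_\alpha(v,K)=k_\alpha(1+1/K)\ \text{ if }v>v^\circ,\qquad q_\alpha(v,K)=\frac{\alpha}{v(\alpha+\gamma)+c\alpha}\ \text{ if }v\le v^\circ .$$

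**Lemma 3.** *In a pool for $\alpha$ with $s<1$, the number $\mu=(\rho_H-\rho_L)\cdot w$ lies in $[0,b]$, and*

$$v+c=g+\gamma\mu,\qquad D=\mu(\alpha+\gamma)-c,\qquad \sigma+\gamma\ge s(\alpha+\gamma).$$

*The last relation is an equality if $\mu>0$. If $\mu<b$, then $\sigma=0$.*

*Proof.* If $\mu<b$, then $L$ is strictly optimal and $\sigma=0$. Let $e=(\sigma-s\alpha)/(1-s)$. The pool conditions say that $\rho_e\ge0$ and $\rho_e\cdot w=0$. Thus $e\ge-\gamma$, which is the stated inequality, and $\rho_a\cdot w=\mu(a-e)$ for all $a$.

If $\mu<0$, then $\sigma=0$ and $e\le0$, so $\rho_H\cdot w<0$, which is impossible. If $\mu>0$, then $\rho_{-\gamma}\cdot w\ge0$ forces $e=-\gamma$. Whether $\mu$ is zero or positive, we get $\rho_a\cdot w=\mu(a+\gamma)$ and $\sigma<1$. So $L$ is optimal, which gives $\mu\le b$ and the formula for $v$. ∎

Take a sequence of equilibria with $V(\varnothing)\to v_0$.

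**Step 1: If $v_0>0$, then $\mathcal K(v_0)\ge1-\pi$.**

Suppose not. We first construct positive $C^1$ functions $K_\alpha^+$ with negative derivatives that approximate the capacities. For $\alpha\le x$, let $K_\alpha^+(v)=\varepsilon e^{-v/c}$. For $\alpha>x$, we require

$$\begin{aligned}&K_\alpha^+>K_\alpha^\circ\ \text{ and }\ -(\log K_\alpha^+)'\ge\lambda q_\alpha(v,K_\alpha^+)&&\text{on }(0,v_\alpha+\varepsilon],\\ &-(\log K_\alpha^+)'\ge1/\varepsilon&&\text{on }[v_\alpha+\varepsilon,\infty).\end{aligned}$$

To obtain such a function, solve the differential equation in (3.3) backward from the value $K_\alpha^\circ+\varepsilon$ at $v_\alpha+\varepsilon$. Raise $-(\log K)'$ to a positive continuous function, changing it by at most $\varepsilon$ in $L^1$, so that it is at least $1/\varepsilon$ at the right endpoint. Keep it constant beyond that point.

As $\varepsilon\to0$, $K_\alpha^+(v_0)\to K_\alpha(v_0)$. We can therefore fix a small $\varepsilon$, and a large $N$ in $\chi(v)=e^{-N(v-v_0/2)}$, so that

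$$P(h)=\chi(V(h))+\sum_\alpha\Big[K_\alpha^+(V(h))\,\ell_\alpha(h)+\sqrt{(1-\delta)\,\ell_\alpha(h)}\Big]$$

satisfies $\lim P(\varnothing)<1$.

Among records with $F_o>0$, choose $h_n$ with $P(h_n)\le\min\{P(\varnothing),\ \inf P+(1-\delta)^2\}$. The ratios $\ell_\alpha(h_n)$ are bounded. Pass to a subsequence along which all quantities at $h_n$ converge. In the limit, $v>v_0/2$ and $\ell_\alpha K_\alpha^+(v)<1$.

By (4.1),

$$\sum_y r(y)\big[\sqrt{\ell_\alpha(hy)}-\sqrt{\ell_\alpha}\,\big]=\tfrac12\sqrt{\ell_\alpha}\,\big[\tilde s-s-\mathsf H(r,\tilde s\rho_\alpha)\big].$$

Since $K_\alpha^+>0$, we also have

$$\sum_y r(y)K_\alpha^+(V(hy))\,\ell_\alpha(hy)\le\tilde s\,\ell_\alpha\sum_{y\in Y}\rho_\alpha(y)K_\alpha^+\big(V+\tfrac{1-\delta}{\delta}(w(y)-c)\big).$$

Insert these into $\sum_y r(y)[P(h_ny)-P(h_n)]\ge-(1-\delta)^2$, expand to first order, and divide by $1-\delta$:

$$\sum_\alpha\frac{\sqrt{\ell_\alpha}\,\mathsf H(r,\tilde s\rho_\alpha)}{2\sqrt{1-\delta}}\le\chi'd+\sum_\alpha\ell_\alpha\Big[\lambda(1-s)K_\alpha^++(K_\alpha^+)'\,s(\rho_\alpha\cdot w-c)\Big]+o(1).$$

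The right side is bounded. Hence in the limit $r=s\rho_\alpha$ whenever $\ell_\alpha>0$, and

$$0\le\chi'(v)\,d+\sum_\alpha\ell_\alpha\big[\lambda(1-s)K_\alpha^+(v)+(K_\alpha^+)'(v)\,d\big].\tag{4.8}$$

We now show that the right side of (4.8) is negative.

The limiting posterior odds of honesty are $s\sum_\alpha\ell_\alpha$. If they are zero, then $\beta\in BR(\sigma)$, and $d>0$ by (4.2) because $v>0=S(c)$. This forces $s>0$, so every $\ell_\alpha$ is zero and (4.8) fails.

Otherwise exactly one type has $\ell=\ell_\alpha>0$. The limit is then a pool for $\alpha$ with $p=1/(1+s\ell)$ and $d=sD$. If $s=1$, then $\sigma=\alpha$, so (4.2) again gives $d>0$ and (4.8) fails. For $s<1$, it suffices to prove

$$d>0\qquad\text{and}\qquad\lambda(1-s)/d\le-(\log K_\alpha^+)'(v).$$

We apply Lemma 3 in three cases.

*Case 1: $\alpha>x$ and $v\ge v_\alpha+\varepsilon$.* Here $s_\alpha D=v-v_\alpha+(1+b-g)\ge\varepsilon$. So $D>0$, $\mu>0$, and $s\ge s_\alpha$. Thus $d\ge\varepsilon$, which suffices.

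*Case 2: Case 1 fails and $g=0$.* Here $d=v+b\sigma+c(1-s)\ge v+c(1-s)>0$. So $(1-s)/d\le1/c$, which suffices if $\alpha\le x$. If $\alpha>x$, then $\mu>0$, $s\ge s_\alpha$, and $v=\gamma\mu-c\le v^\circ$. Therefore

$$\frac{1-s}{d}\le\frac{1-s_\alpha}{v+c(1-s_\alpha)}=q_\alpha(v,K_\alpha^+).$$

*Case 3: Case 1 fails and $g>0$.* Here $\bar\alpha\ge x$. By Lemma 3, either $\sigma=0$ or $\sigma<\alpha$. Since $p>0$, it follows that $\alpha>x$, and so $v<v_\alpha+\varepsilon$.

If $\sigma=0$, then $s\le s_\alpha$ and $\alpha s\ell/(1+s\ell)\ge x$. These give $\ell K_\alpha^\circ\ge1$, contrary to $\ell K_\alpha^+(v)<1$. So $\sigma>0$ and $\mu=b$. Then $v>v^\circ$, $D=b(\alpha+\gamma)-c>0$, and

$$x+\gamma\le\bar\alpha+\gamma=(\alpha+\gamma)\,\frac{s(1+\ell)}{1+s\ell}.$$

Rearranging gives $(1-s)/d\le k_\alpha(1+\ell)\le q_\alpha(v,K_\alpha^+)$. This completes Step 1.

**Step 2: $\mathcal K(v_0+)\le1-\pi$.**

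Suppose not. Let $\Omega'$ consist of the types with $K_\alpha(v_0+)>0$. These types have $\alpha>x$ and $v_0<v_\alpha$. Choose $\kappa\in(0,1)$ with $\kappa^2\sum_{\Omega'}\pi_\alpha K_\alpha(v_0)>1-\pi$.

We first find a record at which some honest type has spare capacity. By the law of large numbers, for some $N$ there are disjoint sets $E_\alpha\subset(\operatorname{supp}\rho_\alpha)^N$, each having probability at least $\kappa$ under independent draws from $\rho_\alpha$. Lemma 1(iii) gives $\sum_{h\in Y^N}F_o(h)\le(1-\pi)\bar\delta^N$. Hence some $\alpha\in\Omega'$ and $h_0\in E_\alpha$ satisfy

$$F_o(h_0)<\kappa K_\alpha(v_0)F_\alpha(h_0).$$

Pass to a subsequence along which $\alpha$ and $h_0$ are fixed. By (3.1), $\limsup V(h_0)\le v_0$.

Let $m=\max\{K_\alpha^\circ,\varepsilon\}$, and let $J(v)$ be the right derivative of $-\log K_\alpha$ on $[0,v_\alpha)$. For small $\varepsilon$, there is a positive $C^1$ function $K^-$ with negative derivative such that:

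1. $K^-(v_\alpha)\le\varepsilon$;
2. if $v\ge0$ and $K^-(v)>m$, then $\lambda>0$, $K^-(v)\le K_\alpha(v)$, and $-(\log K^-)'(v)\le(1-\sqrt\varepsilon)J(v)$;
3. $K^-(v_0)\to K_\alpha(v_0)$ as $\varepsilon\to0$.

If $\lambda=0$, take any such function that stays below $K_\alpha^\circ$ and satisfies properties 1 and 3. If $\lambda>0$, let $v'$ solve $K_\alpha(v')=K_\alpha^\circ+\varepsilon$, and set $K^-(v')=m$. On $[0,v']$, let $-(\log K^-)'$ be a positive continuous function that is at most $(1-\sqrt\varepsilon)J$ and within $\varepsilon$ of it in $L^1$. To the right of $v'$, let $K^-$ fall fast enough for property 1. Property 3 holds because $m/(K_\alpha^\circ+\varepsilon)\to1$ and $\sqrt\varepsilon\log(K_\alpha^\circ+\varepsilon)\to0$.

Apply Lemma 2 with $\phi_n=\phi=-\log K^-$. Take $\varepsilon$ and then $\eta$ small enough that $\limsup G_n(h_0)<0$. This is possible because $z'(h_0)$ does not depend on $n$. Along a convergent subsequence, the limit satisfies $\varepsilon+z<K^-(v)$, and so $v<v_\alpha$.

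Here $R_n=(1-\delta)(\phi'(v)D+o(1))$. Writing $I_n=z(1-s)/\tilde s$ at $h_n$, inequality (4.4) becomes

$$\frac{1-\bar\delta}{1-\delta}\cdot\frac{I_n}{\varepsilon+z(h_n)}\le\phi'(v)D+o(1).\tag{4.9}$$

In particular, $D\ge0$.

By Lemma 1(i), $v+c\ge g+\rho_L\cdot w\ge g+s_\alpha(D+c)$. Since $v<v_\alpha$, this implies $g<1+b$, and therefore $\bar\alpha\le x<\alpha$. The limit is thus a pool with $p>0$ and $s<1$. As $D\ge0$, Lemma 3 gives $\mu>0$ and $s\ge s_\alpha$.

From (4.3) we have $ps\le z(1-p)$, and from $\bar\alpha\le x$ we have $1-p\le x/\alpha$. Together these give $z\ge K_\alpha^\circ$. Hence $K^-(v)>m$ and property 2 applies. In particular, $\lambda>0$. Two cases remain.

*Case 1: $v\ge v^\circ$.* Lemma 3 and $\bar\alpha\le x$ give $p(1-s)\ge(\alpha-x)/(\alpha+\gamma)$ in the limit. Before the limit, $z/\tilde s=z+\bar\delta I_n$, so (4.3) gives $p(1-s)\le I_n/(1+z+\bar\delta I_n)$. Thus

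$$\liminf I_n\ge(1+z)\,\frac{\alpha-x}{x+\gamma}.$$

Since $D\le b(\alpha+\gamma)-c$ and $\varepsilon+z<K_\alpha(v)$, (4.9) yields

$$\phi'(v)\ge\lambda k_\alpha\frac{1+z}{\varepsilon+z}\ge(1-\varepsilon)\lambda k_\alpha\Big(1+\frac1{\varepsilon+z}\Big)\ge(1-\varepsilon)J(v).$$

*Case 2: $v<v^\circ$.* Here $\gamma>0$ and $\mu<b$, so $\sigma=0$ and $s=s_\alpha$. Thus $I_n\to z\alpha/\gamma$. Also $\gamma\mu\le v+c$, so $D\le[v(\alpha+\gamma)+c\alpha]/\gamma$. Now (4.9) yields

$$\phi'(v)\ge\frac{z}{\varepsilon+z}\,J(v)\ge\frac{K_\alpha^\circ}{\varepsilon+K_\alpha^\circ}\,J(v).$$

For small $\varepsilon$, both cases contradict property 2. This completes Step 2.

Finally, if two payoffs satisfy the conditions of the theorem, then $\mathcal K=1-\pi$ between them. When $\lambda>0$ this cannot happen, because $\mathcal K$ is strictly decreasing wherever it is positive. ∎

## 5 Discussions & Extensions

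### 5.1 Multiplicity in Other Games

In general games, an erasure-proof honest type need not secure its commitment payoff. So the condition $v^*\notin X(\alpha)$ cannot be dropped from Proposition 2.

Let monitoring be perfect, $c=1$, $\Omega=\{H\}$, and $\pi<1/2$. Player 2's best reply is $N$, $M$, or $T$ according to whether the probability of $H$ lies in $[0,\frac13]$, $[\frac13,\frac23]$, or $[\frac23,1]$. Player 1's payoffs are:

| | $N$ | $M$ | $T$ |
|---|---|---|---|
| $H$ | $-6$ | $-4$ | $1$ |
| $L$ | $0$ | $2$ | $0$ |

The profile $(H,T)$ is a strict Nash equilibrium and attains $S(1)=1$. Fix an integer $n$ and let $V_k=1-5(n-k)(1-\delta)/\delta$ for $0\le k\le n$. Suppose $V_0\ge(1-\delta)/\delta$, and consider the following play.

- At record $H^k$ with $k<n$, player 2 plays $M$ with probability $(1+V_k)/2$ and $N$ otherwise. The opportunistic type mixes so that $H$ has total probability $1/3$, and he erases $L$.
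- At record $H^k$ with $k\ge n$, play is $(H,T)$.
- After a kept $L$, play is $(L,N)$.

Player 1 is indifferent at $H^k$ for $k<n$, since $V_k=u(L,\beta)-1=(1-\delta)u(H,\beta)+\delta V_{k+1}$. Erasing $L$ is optimal because $\delta V_k\ge1-\delta$. The mixing is feasible because the honest share of arrivals at $H^k$ is $\pi(3-2\bar\delta)^k\le\pi e^{2/5}<1$. Varying $n$, every payoff in $[0,1]$ is a limit of equilibrium payoffs.

We do not know whether, with rich types, the best equilibrium payoff converges to $S(c)$ in every game. Nor do we know whether Theorem 1(b) needs its restriction on lifespans.

### 5.2 Rewriting Signals

Suppose that player 1 can also replace $y$ by $y'$ at cost $\psi(y,y')$. Assume that $\psi$ is zero on the diagonal, is positive elsewhere, and obeys the triangle inequality. Define $S(c,\psi)$ as before, but using only contracts with $w(y')-w(y)\le\psi(y,y')$.

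**Proposition 3.** *Proposition 1 holds with $S(c,\psi)$ in place of $S(c)$. So does Theorem 1(a), provided that $\tau\mapsto S(\tau c,\tau\psi)$ is continuous at $\tau=1$.*

*Proof.* Redefine

$$w(y)=\max\Big\{0,\ \max_{y'}\Big[c+\tfrac{\delta}{1-\delta}\big(V(hy')-V(h)\big)-\psi(y,y')\Big]\Big\}.$$

Let $r(y)$ be the probability that $y$ is posted, and let $e$ be the expected rewriting cost. By the triangle inequality, $w$ obeys the new constraint and (3.1) is an equality at posted signals. Lemma 1 therefore holds, with its two relations between $r$ and $\rho_\sigma$ replaced by $\rho_\sigma\cdot w=r\cdot w-e$. This preserves (4.1) and (4.2), and hence Proposition 1.

For the lower estimate, fix $\tau<1$. As in Section 4.3, choose an honest $\alpha$ with $u_*(\alpha)$ at least $S(\tau c,\tau\psi)$ up to a small error. It is enforced by a contract $w^*$ that obeys the constraint for $\tau\psi$ and has $\rho_\alpha\cdot w^*<c$.

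Suppose that equilibrium payoffs stay below some $v^*<u_*(\alpha)$ along a subsequence. The proof of the second assertion of Proposition 2 produces a limit with $r=s\rho_\alpha$, $D\ge0$, and $\beta\in BR(\bar\alpha)\setminus BR(\alpha)$. Since $\rho_\sigma\cdot w^*\ge r\cdot w^*-\tau e$, inequality (4.6) becomes

$$(1-s)\,\rho_\alpha\cdot w+e\le u(\sigma,\beta)-u(\alpha,\beta)\le(1-s)\,\rho_\alpha\cdot w^*+\tau e .$$

This forces $s=1$ and $e=0$. Then $\rho_\sigma=\rho_\alpha$, so $\bar\alpha=\alpha$, a contradiction. ∎

Our results do not cover the insertion of additional signals or the deletion of old ones.

## Appendix: Proof of Lemma 1 and Existence

Given player 2's strategy, the opportunistic type faces a Markov decision problem whose state is the record. Its Bellman equation is

$$V(h)=\max_a\Big\{(1-\delta)u(a,\beta)+\sum_y\rho_a(y)\max\big\{\delta V(hy),\ \delta V(h)-(1-\delta)c\big\}\Big\}.$$

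The inner maximum equals $\delta V(h)+(1-\delta)(w(y)-c)$. This gives the equation in (i) and also (3.1). Since $V\in[\min u,\max u]$, we have $\rho_a(y)w(y)\le\max u-\min u+c$ for all $a$ and $y$, which bounds $w$.

An optimal strategy almost surely makes choices that attain the maxima in the Bellman equation. It therefore uses only actions enforced by $w$, erases $y$ only if $w(y)=0$, and keeps $y$ only if (3.1) is an equality. These properties survive averaging over visits, which proves (ii).

Let $M_o(h)$ be $1-\pi$ times the expected number of periods that the opportunistic type spends at $h$. The averages $\sigma$ and $r$ are taken over these periods. Counting arrivals and repeat visits gives

$$M_o=F_o+\bar\delta(1-s)M_o,\qquad F_o(hy)=\bar\delta r(y)M_o.$$

So $M_o=F_o/\tilde s$. An honest type spends one period at each record it reaches, so $M_\alpha=F_\alpha$. Under the geometric prior on age, the joint probability of a type and a record is $1-\bar\delta$ times the corresponding $M$. This proves (iii).

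For existence, restrict both players to strategies that depend only on the record. These form a compact convex product of simplices, on which each $V(h)$ and $M_o(h)$ is continuous. At each record, let player 1 mix over the plans for acting and erasing that attain the Bellman maximum. Let player 2 maximize her payoff weighted by the $M$'s. This correspondence has a closed graph and nonempty convex values. By the Fan–Glicksberg theorem it has a fixed point, which is an equilibrium. ∎
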